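\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,framed}
\usepackage[margin=1in]{geometry}
\usepackage[square,authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bt}{\tilde{\mathcal{B}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\fd}[2]{\frac{\delta #1}{\delta #2}}

\begin{document}

\title{A short proof of higher order Lagrange-Poincar\'e reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the higher order Lagrange-Poincar\'e reduction theorem of Gay-Balmaz, Holm, and Ratiu. In a frame that follows only the horizontal part of a variation, the constrained variations of all orders come from one ordinary differentiation. The reduced equations then follow from a telescoping sum. The higher order Euler-Poincar\'e equations and the Hamiltonian form of the reduced equations are immediate consequences.
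\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
When a Lagrangian is invariant under a free and proper action of a Lie group $G$ on the configuration manifold $Q$, its Euler-Lagrange equations descend to the quotient. A principal connection splits them into an equation on $Q/G$, forced by the curvature, and an equation in the coadjoint bundle. These are the \textit{Lagrange-Poincar\'e equations} of \cite{CMR}. Lagrangians that depend on $k$ derivatives were reduced in \cite{GHMRV} for $Q=G$ and in \cite[Theorem 4.1]{GHR} for an arbitrary principal bundle.

The proof in \cite{GHR} has three stages. The variation of the reduced velocity $\sigma$ is computed with Cartan's structure equation. The variations of the covariant derivatives of $\sigma$ are then found from the curvature identity of the adjoint bundle. Finally, the resulting double sum is integrated by parts repeatedly, term by term. The extensions to constrained systems in \cite{Co} and \cite{BCJ} take the same route. A second approach, developed in \cite{JR}, \cite{Ma}, and \cite{BGG}, constructs higher order mechanics on Lie algebroids or graded bundles and then specializes to $(TQ)/G$. It covers more systems, but the general theory has to be built first. For $k=1$ and regular Lagrangians there is also a derivation by quasi-velocities in \cite{MC}.

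\paragraph{Goals.}
We prove Theorem 4.1 of \cite{GHR} in full: for every order $k$, every connection, right and left actions, and with no regularity assumption on the Lagrangian. The proof consists of the two steps in Section \ref{sec:LP}. It uses neither the curvature identity of the adjoint bundle nor the first order reduction theorem, and it involves no iterated integration by parts.

\paragraph{Motivation and approach.}
Two choices remove most of the computation. First, we write the deformed curve as $ug$, where $u$ carries the horizontal part of the variation and $g\in G$ the vertical part, and we take components in the frame $u$. The covariant variation is then an ordinary partial derivative, and the connection enters through a single $\g$-valued function whose variation is the curvature. Second, we keep the variations in recursive form and pair them with the Ostrogradsky momenta, which satisfy the adjoint recursion. The first variation of the Lagrangian then telescopes.

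Both choices have precedents. The splitting of variations into horizontal and vertical parts is used in \cite{CMR}, and frames in which a connection vanishes along given curves are classical in gauge theory; see \cite{Il}. Ostrogradsky momenta serve as Lagrange multipliers for higher order problems on Lie groups in \cite{BHM}. The recursion for the variations, the momenta, and the expression \eqref{charge} below all occur in \cite[\S4, \S6]{GHR}, where the last two are introduced after the theorem has been proved. Our contribution is the shorter derivation.

\section{Geometric setting}\label{sec:setting}

This section fixes the definitions needed to state the theorem, with the conventions of \cite{GHR}. All manifolds and maps are smooth, curves are defined on $I=[t_0,t_1]$, and $k\geq 1$.

\subsection{Connections and frames}

Let $\Phi_g(q)=qg$ be a free and proper right action of $G$ on $Q$, with projection $\pi:Q\to Q/G$. Let $\A\in\Omega^1(Q,\g)$ be a principal connection, so that $\A(\xi_Q)=\xi$ for $\xi\in\g$ and $\Phi_g^*\A=\Ad_{g^{-1}}\circ\A$. The \textit{adjoint bundle} $\Ad Q$ consists of the classes $[u,\zeta]_G$, $u\in Q$, $\zeta\in\g$, where $[ug,\zeta]_G=[u,\Ad_g\zeta]_G$. The \textit{curvature} and the \textit{reduced curvature} are
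\[
\B(v,w)=\mathbf{d}\A(v,w)+[\A(v),\A(w)],\qquad
\Bt(T\pi(v),T\pi(w))=[u,\B(v,w)]_G,\qquad v,w\in T_uQ .
\]

\paragraph{Frames.}
We regard a point $u\in Q$ as a \textit{frame}: the map $[u,\zeta]_G\mapsto\zeta$ identifies the fiber of $\Ad Q$ at $\pi(u)$ with the Lie algebra $\g$, and the fiber of the dual bundle $\Ad^*Q$ with $\g^*$. Once a frame is specified, we use the same letter for an element and its component. In a moving frame $u(t)$, the \textit{covariant derivative} $D=D/Dt$ is by definition
\begin{equation}\label{covder}
D=\partial_t+\ad_a\ \text{ on }\Ad Q,\qquad
D=\partial_t-\ad^*_a\ \text{ on }\Ad^*Q,\qquad a:=\A(\partial_tu).
\end{equation}
It satisfies the Leibniz rule $\partial_t\pair{\alpha}{\zeta}=\pair{D\alpha}{\zeta}+\pair{\alpha}{D\zeta}$.

\paragraph{Reduced variables.}
A curve $q(t)$ in $Q$ determines the curves
\[
\rho:=\pi\circ q,\qquad \sigma:=[q,\A(\dot q)]_G,\qquad \sigma^{(j)}:=D^j\sigma .
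\]
We write $\rho^{(j)}$ for the ordinary derivatives of $\rho$ in a chart of $Q/G$. If $q(t)=u(t)g(t)$, the two defining properties of $\A$ give $\A(\dot q)=\Ad_{g^{-1}}a+g^{-1}\partial_tg$. Hence, in the frame $u$,
\begin{equation}\label{frame}
\sigma=a+(\partial_tg)g^{-1},\qquad
\sigma^{(j)}=\partial_t\sigma^{(j-1)}+\big[a,\sigma^{(j-1)}\big],\quad j\geq1 .
\end{equation}

\paragraph{Left actions.}
A left action of $G$ is a right action of the opposite group, whose Lie bracket is $-[\cdot,\cdot]$. We therefore compute with right actions only. Reversing the sign of each bracket and each $\ad^*$ gives the left case, which is recorded by the lower sign in $\pm$ and $\mp$.

\subsection{Quotient space and reduced Lagrangian}

The $k^{th}$-order tangent bundle $T^{(k)}Q$ is the manifold of $k$-jets of curves in $Q$, and $G$ acts on it through its action on curves. The reduced variables identify $(T^{(k)}Q)/G$ with the fiber product $T^{(k)}(Q/G)\oplus k\Ad Q$; see \cite{CMR}. We use this fact only to define the \textit{reduced Lagrangian} $\ell$ of a $G$-invariant function $L:T^{(k)}Q\to\mathbb{R}$, by
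\begin{equation}\label{ell}
L\big(q,\dot q,\dots,q^{(k)}\big)=\ell\big(\rho,\dots,\rho^{(k)},\sigma,\dots,\sigma^{(k-1)}\big).
\end{equation}

\paragraph{Variations.}
For a family depending on a parameter $s$, the symbol $\delta$ denotes the derivative at $s=0$, taken covariantly for elements of $\Ad Q$. The partial derivatives of $\ell$ are the coefficients in the chain rule
\begin{equation}\label{chain}
\delta\ell=\sum_{j=0}^{k}\pair{\fd{\ell}{\rho^{(j)}}}{\delta\rho^{(j)}}
+\sum_{j=0}^{k-1}\pair{\fd{\ell}{\sigma^{(j)}}}{\delta\sigma^{(j)}} .
\end{equation}
In particular, $\delta\ell/\delta\rho$ is computed with the $\sigma^{(j)}$ parallel transported. For variations of curves, $\delta\rho^{(j)}=\partial_t^j\delta\rho$ and $\delta q^{(j)}=\partial_t^j\delta q$ in any chart. Thus $\delta L$ depends on a deformation of $q$ only through the vector field $\delta q$.

We call a section of a vector bundle over $I$ \textit{admissible} if its derivatives of orders $0,\dots,k-1$ vanish at $t_0$ and $t_1$. This says that it is $O(|t-t_i|^k)$ near each endpoint. The condition is therefore the same for ordinary and covariant derivatives, and it is preserved by vector bundle isomorphisms.

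\section{Higher order Lagrange-Poincar\'e reduction}\label{sec:LP}

Fix a curve $q(t)$ and use it as the frame along $\rho(t)$. In this frame $a=\sigma$, so for curves $\eta$ in $\Ad Q$ and $\alpha$ in $\Ad^*Q$ over $\rho$, definition \eqref{covder} reads
\begin{equation}\label{plain}
\partial_t\eta=D\eta-[\sigma,\eta],\qquad \partial_t\alpha=(D+\ad^*_\sigma)\alpha .
\end{equation}

\paragraph{Constrained variations.}
Write a vector field along $q$ as $\delta q=X+\eta_Q(q)$, where $X$ is the horizontal lift of $\delta\rho=T\pi(\delta q)$ and $\eta=\A(\delta q)$. The map $\delta q\mapsto(\delta\rho,\eta)$ is a vector bundle isomorphism over $I$, so admissible fields $\delta q$ correspond bijectively to admissible pairs $(\delta\rho,\eta)$.

We are free to choose the deformation that realizes $\delta q$. With $\operatorname{Exp}$ the exponential map of any Riemannian metric on $Q$, take
\[
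q(t,s)=u(t,s)\,g(t,s),\qquad u(t,s)=\operatorname{Exp}_{q(t)}\big(sX(t)\big),\qquad g(t,s)=\exp\big(s\eta(t)\big),
\]
and work in the frame $u(t,s)$, which equals $q(t)$ at $s=0$. Since $\A(\delta u)=\A(X)=0$, formula \eqref{covder} with $s$ in place of $t$ shows that $\delta$ is the ordinary derivative $\partial_s|_{s=0}$ in this frame. For the same reason, the variation of $a=\A(\partial_tu)$ is
\[
\delta a=\partial_t\big(\A(X)\big)+\mathbf{d}\A(X,\dot q)=\B(X,\dot q)=\beta,
\qquad\text{where}\quad \beta:=\Bt(\delta\rho,\dot\rho).
\]
Also $(\partial_tg)g^{-1}=s\,\partial_t\eta+O(s^2)$, because $T_0\exp$ is the identity. Differentiating \eqref{frame} at $s=0$ therefore gives all the variations at once:
\begin{equation}\label{variations}
\delta\sigma=\partial_t\eta+\beta,\qquad
\delta\sigma^{(j)}=D\,\delta\sigma^{(j-1)}+\big[\beta,\sigma^{(j-1)}\big],\quad j=1,\dots,k-1 .
\end{equation}
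By \eqref{ell}, $\delta L$ equals the expression \eqref{chain} evaluated on these variations. Hence $\int_I\delta L\,dt=0$ for all admissible $\delta q$ if and only if $\int_I\delta\ell\,dt=0$ for all variations \eqref{variations} with $(\delta\rho,\eta)$ admissible.

\paragraph{Hamilton's principle.}
Define the \textit{Ostrogradsky momenta} $\pi_{(j)}$ and, in a chart of $Q/G$, $\gamma_{(j)}$ by descending recursion from $\pi_{(k)}=0$ and $\gamma_{(k)}=0$:
\begin{equation}\label{momenta}
\fd{\ell}{\sigma^{(j)}}=\pi_{(j)}+D\pi_{(j+1)}\quad(0\leq j<k),\qquad
\fd{\ell}{\rho^{(j)}}=\gamma_{(j-1)}+\partial_t\gamma_{(j)}\quad(0\leq j\leq k).
\end{equation}
The last term produced by the second recursion is the Euler-Lagrange expression
\[
\mathcal{E}(\ell):=\gamma_{(-1)}=\sum_{j=0}^k(-1)^j\frac{d^j}{dt^j}\fd{\ell}{\rho^{(j)}} .
\]
Put
\[
\Theta:=\sum_{j=0}^{k-1}\pair{\gamma_{(j)}}{\delta\rho^{(j)}}+\pair{\pi_{(0)}}{\eta}
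+\sum_{j=1}^{k-1}\pair{\pi_{(j)}}{\delta\sigma^{(j-1)}} .
\]
Insert \eqref{momenta} in \eqref{chain} and subtract $\partial_t\Theta$, expanded by the Leibniz rule. The sums telescope, leaving
\begin{align*}
\delta\ell-\partial_t\Theta={}&\pair{\mathcal{E}(\ell)}{\delta\rho}-\pair{\partial_t\pi_{(0)}}{\eta}\\
&+\pair{\pi_{(0)}}{\delta\sigma-\partial_t\eta}
+\sum_{j=1}^{k-1}\pair{\pi_{(j)}}{\delta\sigma^{(j)}-D\,\delta\sigma^{(j-1)}} .
\end{align*}
By \eqref{variations}, the second line equals $\pair{\mu}{\beta}$, where
\begin{equation}\label{charge}
\mu:=\pi_{(0)}\mp\sum_{i=1}^{k-1}\ad^*_{\sigma^{(i-1)}}\pi_{(i)} .
\end{equation}
Since $\beta=-\Bt(\dot\rho,\delta\rho)$, we obtain the first variation formula
\begin{equation}\label{firstvar}
\delta\ell=\pair{\mathcal{E}(\ell)-\big\langle\mu,\mathbf{i}_{\dot\rho}\Bt\big\rangle}{\delta\rho}
-\pair{\partial_t\pi_{(0)}}{\eta}+\partial_t\Theta .
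\end{equation}

The function $\Theta$ is linear in the derivatives of $(\delta\rho,\eta)$ of orders at most $k-1$, so it vanishes at $t_0$ and $t_1$ for admissible pairs. By linearity and a partition of unity on $I$, it suffices to consider pairs supported in a subinterval that $\rho$ maps into one chart. The fundamental lemma of the calculus of variations now shows that $\int_I\delta\ell\,dt=0$ for all admissible pairs if and only if the coefficients of $\delta\rho$ and $\eta$ in \eqref{firstvar} vanish. In view of \eqref{plain}, these conditions are the \textbf{\textit{$k^{th}$-order Lagrange-Poincar\'e equations}}
\begin{framed}
\begin{equation}\label{LP}
\mathcal{E}(\ell)=\big\langle\mu,\mathbf{i}_{\dot\rho}\Bt\big\rangle,\qquad
\left(D\pm\ad^*_\sigma\right)\pi_{(0)}=0 .
\end{equation}
\end{framed}

To recover the notation of \cite{GHR}, write out the recursions. The first relation in \eqref{momenta} gives
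\[
\pi_{(i)}=\sum_{p=0}^{k-1-i}(-1)^pD^p\fd{\ell}{\sigma^{(i+p)}},
\]
and setting $j=i+p$ in \eqref{charge} turns \eqref{LP} into the system in (iii) below. Likewise, \eqref{variations} and \eqref{plain} give the formulas in (iv). The first step above thus proves (ii)$\Leftrightarrow$(iv), and the second proves (iv)$\Leftrightarrow$(iii). Applied to the trivial group, the second step is the classical equivalence (ii)$\Leftrightarrow$(i). This completes the proof of the following theorem.

\begin{theorem}[$k^{th}$-order Lagrange-Poincar\'e reduction]\label{main}
Suppose that $G$ acts freely and properly on $Q$ from the right (upper signs) or from the left (lower signs). Let $L:T^{(k)}Q\to\mathbb{R}$ be $G$-invariant, and let $\ell:T^{(k)}(Q/G)\oplus k\Ad Q\to\mathbb{R}$ be its reduction by a principal connection $\A$. For a curve $q:[t_0,t_1]\to Q$ with reduced variables $\rho^{(j)}$, $\sigma^{(j)}$, each of the following conditions implies the other three.
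\begin{itemize}
\item[\rm (i)] The $k^{th}$-order Euler-Lagrange equations are satisfied along $q$:
\[
\sum_{j=0}^k(-1)^j\frac{d^j}{dt^j}\frac{\partial L}{\partial q^{(j)}}=0 .
\]
\item[\rm (ii)] One has $\delta\int_{t_0}^{t_1}L\,dt=0$ whenever $\delta q,\dots,\delta q^{(k-1)}$ are zero at $t_0$ and $t_1$.
\item[\rm (iii)] The reduced variables solve the system
\begin{align*}
&\sum_{j=0}^{k}(-1)^j\frac{d^j}{dt^j}\fd{\ell}{\rho^{(j)}}
=\sum_{j=0}^{k-1}\pair{(-1)^jD^j\fd{\ell}{\sigma^{(j)}}
\mp\sum_{p=0}^{j-1}(-1)^p\ad^*_{\sigma^{(j-1-p)}}D^p\fd{\ell}{\sigma^{(j)}}}{\mathbf{i}_{\dot\rho}\Bt},\\
&\left(D\pm\ad^*_\sigma\right)\sum_{j=0}^{k-1}(-1)^jD^j\fd{\ell}{\sigma^{(j)}}=0 .
\end{align*}
\item[\rm (iv)] One has $\delta\int_{t_0}^{t_1}\ell\,dt=0$ for all variations of the form
\[
\delta\sigma=D\eta\mp[\sigma,\eta]+\Bt(\delta\rho,\dot\rho),\qquad
\delta\sigma^{(j)}=D^j\delta\sigma\mp\sum_{p=0}^{j-1}D^p\big[\Bt(\dot\rho,\delta\rho),\sigma^{(j-1-p)}\big],
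\]
where $\delta\rho$ is a vector field along $\rho$, $\eta$ is a curve in $\Ad Q$ over $\rho$, and $\delta\rho^{(j)}$ and $D^j\eta$ are zero at $t_0$ and $t_1$ for $j=0,\dots,k-1$.
\end{itemize}
\end{theorem}

\paragraph{Example: Euler-Poincar\'e reduction.}
For $Q=G$ the base is a point and the first equation in (iii) is absent. In the constant frame $u=e$ we have $a=0$, so $D=d/dt$ and $\sigma=\dot gg^{-1}$, resp.\ $\sigma=g^{-1}\dot g$. Theorem \ref{main} then becomes the higher order Euler-Poincar\'e theorem of \cite{GHMRV}, which is Theorem 3.1 in \cite{GHR}.

\paragraph{Example: second order Wong equations.}
The second equation in \eqref{LP} is Noether's law: $\pi_{(0)}$ is constant in the frame $q(t)$. The curvature couples to the charge $\mu$, which equals $\pi_{(0)}$ for $k=1$ but not in general. For instance, identify $\g^*$ with $\g$ by an $\Ad$-invariant inner product and consider, as in \cite[\S4]{GHR}, a Lagrangian
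\[
\ell=\ell_0(\rho,\dot\rho,\ddot\rho)+\tfrac12\|\sigma\|^2+\tfrac12\lambda^2\|\sigma^{(1)}\|^2 .
\]
In the frame $q$, with $\xi=\A(\dot q)$, formulas \eqref{momenta} and \eqref{charge} give
\[
\pi_{(1)}=\lambda^2\dot\xi,\qquad
\pi_{(0)}=\xi-\lambda^2\big(\ddot\xi\pm[\xi,\dot\xi]\big),\qquad
\mu=\xi-\lambda^2\ddot\xi .
\]

\section{Ostrogradsky-Hamilton-Poincar\'e equations}

Equations \eqref{LP} are already written in terms of the momenta, so their Hamiltonian form can be read off.

\paragraph{Legendre transform.}
Regard the momenta as independent variables in the energy
\[
e=\sum_{i=0}^{k-1}\Big(\pair{\gamma_{(i)}}{\rho^{(i+1)}}+\pair{\pi_{(i)}}{\sigma^{(i)}}\Big)-\ell .
\]
Assume that the relations $\gamma_{(k-1)}=\delta\ell/\delta\rho^{(k)}$ and $\pi_{(k-1)}=\delta\ell/\delta\sigma^{(k-1)}$ can be solved uniquely and smoothly for $(\rho^{(k)},\sigma^{(k-1)})$. Substituting the solution in $e$ defines the reduced Hamiltonian $h$. The two relations say that $e$ is stationary in the eliminated variables, so $h$ has the same partial derivatives as $e$ in the remaining ones:
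\begin{gather*}
\fd{h}{\rho}=-\fd{\ell}{\rho},\qquad
\fd{h}{\gamma_{(i)}}=\rho^{(i+1)},\qquad \fd{h}{\pi_{(i)}}=\sigma^{(i)}\qquad(0\leq i<k),\\
\fd{h}{\rho^{(i)}}=\gamma_{(i-1)}-\fd{\ell}{\rho^{(i)}},\qquad
\fd{h}{\sigma^{(i-1)}}=\pi_{(i-1)}-\fd{\ell}{\sigma^{(i-1)}}\qquad(1\leq i<k).
\end{gather*}

\paragraph{Reduced Hamilton equations.}
With these substitutions, equations \eqref{LP}, the recursions \eqref{momenta}, and the definitions of $\rho^{(j)}$ and $\sigma^{(j)}$ become
\begin{framed}
\begin{align*}
\frac{d}{dt}\rho&=\fd{h}{\gamma_{(0)}},&
\frac{d}{dt}\gamma_{(0)}&=-\fd{h}{\rho}-\big\langle\mu,\mathbf{i}_{\delta h/\delta\gamma_{(0)}}\Bt\big\rangle,\\
\frac{d}{dt}\rho^{(i)}&=\fd{h}{\gamma_{(i)}},&
\frac{d}{dt}\gamma_{(i)}&=-\fd{h}{\rho^{(i)}},\\
D\sigma^{(i-1)}&=\fd{h}{\pi_{(i)}},&
D\pi_{(i)}&=-\fd{h}{\sigma^{(i-1)}},\\
&&D\pi_{(0)}&=\mp\ad^*_{\delta h/\delta\pi_{(0)}}\pi_{(0)},
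\end{align*}
\end{framed}
\noindent where $i=1,\dots,k-1$ and $\mu$ is given by \eqref{charge}. This is the Ostrogradsky-Hamilton-Poincar\'e system of \cite[\S6]{GHR}.

\section{Conclusions}

Higher order Lagrange-Poincar\'e reduction follows from two computations: the derivative of \eqref{frame} with respect to $s$, and the derivative of $\Theta$ with respect to $t$. The first gives the constrained variations, including that of $\sigma$ itself. The second gives the reduced equations together with their boundary term. Each computation takes a single derivative, whatever the order $k$. The iterated derivatives and double sums in Theorem \ref{main} appear only when the recursions \eqref{variations} and \eqref{momenta} are written out.

\end{document}
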